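\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rmk}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\bbA}{{\mathbb A}}
\newcommand{\bbC}{{\mathbb C}}
\newcommand{\bbG}{{\mathbb G}}
\newcommand{\bbP}{{\mathbb P}}
\newcommand{\bbQ}{{\mathbb Q}}
\newcommand{\bbR}{{\mathbb R}}
\newcommand{\bbZ}{{\mathbb Z}}
\newcommand{\calA}{{\mathcal A}}
\newcommand{\calE}{{\mathcal E}}
\newcommand{\calF}{{\mathcal F}}
\newcommand{\calG}{{\mathcal G}}
\newcommand{\calO}{{\mathcal O}}
\newcommand{\frakg}{{\mathfrak g}}
\newcommand{\LG}{{{}^L G}}
\newcommand{\LB}{{{}^L B}}
\newcommand{\LT}{{{}^L T}}
\newcommand{\Lg}{{{}^L\mathfrak g}}
\newcommand{\Ln}{{{}^L\mathfrak n}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\Lie}{\operatorname{Lie}}
\newcommand{\Res}{\operatorname{Res}}
\newcommand{\Bun}{\mathrm{Bun}}
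\newcommand{\Gr}{\mathrm{Gr}}
\newcommand{\Hk}{\mathrm{Hecke}}
\newcommand{\IC}{\mathrm{IC}}
\newcommand{\Kl}{\mathrm{Kl}}
\newcommand{\al}{\alpha}
\newcommand{\la}{\lambda}

\title[Identifying two connections without opers]{Frenkel-Gross' connection and Heinloth-Ng\^{o}-Yun's can be identified without opers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

This note gives a short proof of Zhu's theorem (\cite{Z}) that the
Kloosterman connection $\Kl$ of Heinloth-Ng\^{o}-Yun (\cite{HNY}) is
isomorphic to the connection of Frenkel-Gross (\cite{FG}). This was
Conjecture 2.16 of \cite{HNY} (2.14 in the preprint). The precise
statement is Theorem \ref{main}.

Zhu builds a Hecke eigensheaf for the Frenkel-Gross connection, by
extending the Beilinson-Drinfeld quantization of Hitchin's system to
deep level structures. We argue in the other direction, starting from
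the exponential integral that defines $\Kl$. Let $h$ be the Coxeter
number. After the substitution $t=z^h$, the integral is the Fourier
transform of a regular holonomic complex on a line. So $\Kl$ is regular
singular at $0$ and has slope at most $1/h$ at $\infty$. The critical
points of the phase are the loops commuting with Kostant's cyclic
element. One can write them all down, and they show that the slope is
exactly $1/h$. Loop rotation shows that the monodromy at $0$ is
unipotent. Finally, the Birkhoff decomposition provides a single gauge
in which the conditions at $0$ and at $\infty$ are opposite inequalities
on affine roots, and only the terms of the Frenkel-Gross connection
survive. Opers, chiral algebras, the Feigin-Frenkel isomorphism and the
Hitchin system play no role.

The statement of the last step (Lemma \ref{rigid}) is due to Yi
(\cite{Yi}), whose proof relies on \cite{Z} and on Beilinson-Drinfeld
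localization. Hohl-Jakob (\cite{HJ}) gave another proof of rigidity,
using Stokes data, braid varieties and Steinberg's cross-section. The
$\ell$-adic counterpart of the slope is obtained in \cite[\S 5]{HNY} from
a long computation of Euler characteristics on Schubert varieties. None
of these results is used here. Apart from the construction of $\Kl$ and
standard facts on D-modules and algebraic groups, we quote only the two
general theorems on differential equations stated at the end of
\S\ref{recall}.

\section{Recollection of \cite{HNY}, \cite{M} and \cite{BS}}\label{recall}

We work over $\bbC$. All D-modules are holonomic, functors are derived,
and cohomological shifts are suppressed. For a function $\phi$ we write
$\calE^\phi=(\calO,d+d\phi)$. The coordinate on $\bbP^1$ is $t$, and
$\calO_x\subset F_x$ are the complete local ring and the local field at
$x$.

Let $G$ be simple and simply-connected of rank $\ell$, with opposite
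Borel subgroups $B=TU$ and $B^-$. Let $\al_1,\dots,\al_\ell$ be the simple
roots and $\theta=\sum n_i\al_i$ the highest root. Put $n_0=1$, so that
$h=\sum_{i=0}^\ell n_i$. Let $\rho^\vee:\bbG_m\to T_{\rm ad}$ be the half
sum of the positive coroots. The dual group $\LG$ is adjoint and has the
same Coxeter number. We fix $\LT\subset\LB$ in it, and write
$\beta_1,\dots,\beta_\ell$ for its simple roots and $\vartheta$ for its
highest root.

Let $I^{op}\subset G(\calO_0)$ be the preimage of $B^-$, let
$I(1)\subset G(\calO_\infty)$ be the preimage of $U$, and let
$I(2)=[I(1),I(1)]$. Then
\[I(1)/I(2)\simeq t^{-1}\frakg_{-\theta}\oplus\frakg_{\al_1}\oplus\dots\oplus\frakg_{\al_\ell}.\]
Fix linear coordinates $\Psi_0,\dots,\Psi_\ell$ on these summands. A
\emph{generic character} of $I(1)$ is a homomorphism
$\phi=\sum a_i\Psi_i$ with all $a_i\neq0$.

For $m=1,2$, let $\calG(0,m)$ be the model of $G$ over $\bbP^1$ with
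level $I^{op}$ at $0$ and level $I(m)$ at $\infty$. Put
$\calG=\calG(0,2)$. The trivial $\calG(0,1)$-torsor has neither
automorphisms nor deformations. Its preimage in $\Bun_\calG$ is therefore
an open substack isomorphic to $I(1)/I(2)$. Let $\calA_\phi$ be the
$!$-extension of $\calE^\phi$ from this open substack.

Let $\Hk$ classify a point $x\in\bbA^1$, two $\calG$-torsors
$\calF,\calF'$, and an isomorphism between them away from $x$. Let
$p:\Hk\to\Bun_\calG$ and $q:\Hk\to\Bun_\calG\times\bbA^1$ remember $\calF$
and $(\calF',x)$ respectively. The geometric Satake equivalence attaches
to each representation $V$ of $\LG$ a D-module $\IC_V$ on
$\Hk|_{\bbG_m}$. The construction of \cite[Theorem 1(1) and \S 2.6]{HNY}
gives isomorphisms
\begin{equation}\label{eigen}
q_!(p^*\calA_\phi\otimes\IC_V)\simeq\calA_\phi\boxtimes\Kl_V
\qquad\text{on }\Bun_\calG\times\bbG_m,
\end{equation}
where $V\mapsto\Kl_V$ is a tensor functor to vector bundles with
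connection on $\bbG_m$. This functor is by definition the
$\LG$-connection $\Kl(\phi)$.

Let $\pi:\Gr_\calG\to\bbA^1$ be the restriction of $q$ to the trivial
torsor $\calF'$. It is the Beilinson-Drinfeld Grassmannian, with fibers
$G(F_x)/G(\calO_x)$ for $x\ne0$ and $G(F_0)/I^{op}$ for $x=0$. As $\calG$
is parahoric over $\bbA^1$, the maps $\pi$ and $q$ are ind-proper
(\cite{Ric}). For $x\neq0$ consider the group
\[\Gamma_x=\{g:\bbP^1-\{x\}\to G\mid g(0)\in B^-,\ g(\infty)\in U\}.\]
The map $g\mapsto gG(\calO_x)$ identifies it with the open subset of
$\pi^{-1}(x)$ on which $\calF$ is trivial as a $\calG(0,1)$-torsor. These
subsets form an open $\Gr^\circ\subset\Gr_\calG$. Expansion at $\infty$
maps $\Gamma_x$ to $I(1)$, so $\phi$ is a function on $\Gr^\circ$.
Restricting \eqref{eigen} to the trivial torsor, we get by base change
\begin{equation}\label{integral}
\Kl_V\simeq(\pi|_{\Gr^\circ})_!(\calE^\phi\otimes\IC_V).
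\end{equation}
(Other conventions for the open substack or for the Hecke functors change
$\phi$ to $-\phi$ in this formula. We choose ours so that it holds as
written.)

The first general theorem is the stationary phase formula. The Fourier
transform of a D-module $M$ on the line with coordinate $y$ is
$\widehat M=\mathrm{pr}_{z,!}(\mathrm{pr}_y^*M\otimes\calE^{yz})$. This
functor is exact.

\begin{thm}[{\cite[Chap. XII]{M}, \cite[Chap. V]{S}}]\label{fourier}
Let $M$ be a regular holonomic D-module on $\bbA^1$. Then
$\widehat M|_{\bbG_m}$ is a vector bundle with connection, regular
singular at $0$. Formally at $\infty$ it is isomorphic to
$\bigoplus_{c\in\bbC}\calE^{cz}\otimes R_c$, where $R_c$ is regular
singular and its rank is the dimension of the vanishing cycles of $M$
at $c$.
\end{thm}

The second one concerns an arbitrary $\LG$-connection $d+A\frac{dt}{t}$
with $A\in\Lg(F_\infty)$. The gauge action is
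$g\cdot A=\Ad_gA-t\frac{dg}{dt}g^{-1}$. The \emph{slope} is the largest
slope of the associated vector bundles with connection. For
$y\in X_*(\LT)_\bbR$ and $r\in\bbR$ we have the Moy-Prasad lattice
\[L_{y,r}=\prod_{n-\beta(y)\le r}t^n\,\Lg_\beta\ \subset\ \Lg(F_\infty),\]
where $n\in\bbZ$ and $\beta$ is a root of $\Lg$ or zero.

\begin{thm}[{\cite[Theorem 2.14]{BS}; see also \cite[\S\S 2.2, 3.1]{KS}}]\label{strata}
If the slope is $r>0$, then $A$ is $\LG(F_\infty)$-gauge equivalent to an
element of $L_{y,r}$ for some $y$ in the closed alcove
$\{\beta_i\ge0,\ \vartheta\le1\}$.
\end{thm}

\section{}

Let $f=\sum_iX_{-\beta_i}$, where the $X_{-\beta_i}$ are non-zero root
vectors of $\Lg$, and let $e_\vartheta$ be a non-zero root vector for
$\vartheta$. The Frenkel-Gross connections are
\[\nabla_\la=d+(f+\la te_\vartheta)\frac{dt}{t},\qquad\la\in\bbC^\times.\]
Other choices of root vectors give the same family up to conjugation by
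$\LT$.

\begin{thm}\label{main}
There is a constant $\kappa\in\bbC^\times$ such that, for every generic
character $\phi=\sum a_i\Psi_i$, we have an isomorphism of
$\LG$-connections on $\bbG_m$
\[\Kl(\phi)\simeq\nabla_\la,\qquad\la=\kappa\prod_{i=0}^\ell a_i^{n_i}.\]
In particular, the Kloosterman connections are exactly the Frenkel-Gross
connections.
\end{thm}

Fix $\phi$ and put $\Gamma=\Gamma_1$. An element
$(a,c)\in T_{\rm ad}\times\bbG_m$ acts on the pair $(\bbP^1,\calG)$, sending
a section $g(t)$ to $\Ad_ag(t/c)$. This action preserves the $\IC_V$,
maps $\Gamma_x$ to $\Gamma_{cx}$, and satisfies
\begin{equation}\label{scale}
(a,c)^*\Psi_0=c\,\theta(a)^{-1}\Psi_0,\qquad
(a,c)^*\Psi_i=\al_i(a)\Psi_i\quad(i\ge1).
\end{equation}
In particular $(\rho^\vee(z),z^h)$ multiplies $\phi$ by $z$. Its action
identifies the base change of $\Gr^\circ$ along $[h]:z\mapsto z^h$ with
$\Gamma\times\bbG_m$, and the phase becomes $z\phi(g)$. So
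\eqref{integral} reads
\begin{equation}\label{FT}
[h]^*\Kl_V\simeq\widehat{M_V}|_{\bbG_m},\qquad M_V:=\phi_!(\IC_V|_\Gamma).
\end{equation}
This is a one-variable form of \cite[Proposition 3.9]{Yun}. The complex
$M_V$ is regular holonomic. Applying Theorem \ref{fourier} to its
cohomology modules, we see that \emph{$\Kl(\phi)$ is regular singular at
$0$ and has slope at most $1/h$ at $\infty$.}

To find singularities of $M_V$, we write $\Gamma$ in the principal
grading. Let $\zeta=e^{2\pi i/h}$ and $\sigma=\Ad_{\rho^\vee(\zeta)}^{-1}$,
and replace a loop $g(t)$ by $\Ad_{\rho^\vee(u)}^{-1}g(u^h)$. This sends
$t^n\frakg_\al$ to $u^{nh-\mathrm{ht}(\al)}\frakg_\al$. We have
$G^\sigma=T$, as $G$ is simply-connected. So by the Iwahori
factorization, $I^{op}$ becomes the group of $\sigma$-equivariant loops
regular at $u=0$, and $I(1)$ the group of those with value $1$ at
$u=\infty$. Thus
\[\Gamma=\{g:\bbP^1-\mu_h\to G\mid g(\zeta u)=\sigma(g(u)),\ g(\infty)=1\}.\]
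The open embedding of $\Gamma$ in $G(F)/G(\calO)$ is given by expansion
at $u=1$, where $\calO=\bbC[[u-1]]$ and $F$ is its fraction field. In
terms of the Killing form,
\[\phi(g)=(E,X)\qquad\text{if }g=\exp\bigl(Xu^{-1}+O(u^{-2})\bigr)\text{ at }\infty,\]
for some $E\in\frakg_\theta\oplus\bigoplus_i\frakg_{-\al_i}$ with all
components non-zero.

By Kostant (\cite[\S 6]{K}), such an $E$ is regular semisimple. Its
centralizer is a maximal torus $S$, which is $\sigma$-stable because
$\sigma E=\zeta E$. A $\sigma$-fixed vector of $\Lie S$ lies in $\Lie T$ and
is killed by all the simple roots, so it is zero. Hence
$\sum_{j=0}^{h-1}\sigma^j\nu=0$ for every $\nu\in X_*(S)$, and
\[g_\nu(u)=\prod_{j=0}^{h-1}(\sigma^j\nu)(1-\zeta^j/u)\]
is regular at $u=0$ and belongs to $\Gamma$. An $S$-valued element of
$\Gamma$ is determined by its divisor, hence by its order $\nu$ at $u=1$.
So the $g_\nu$ are all the $S$-valued elements of $\Gamma$. From
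$(E,\sigma^j\nu)=\zeta^{-j}(E,\nu)$ we get
\begin{equation}\label{value}
\phi(g_\nu)=-h\,(E,\nu).
\end{equation}
The image of $g_\nu$ in $G(F)/G(\calO)$ is the class of $\nu(u-1)$. Let
$\Gr^\nu$ be its $G(\calO)$-orbit.

\begin{lem}\label{crit}
The critical points of $\phi$ on the smooth variety $\Gamma\cap\Gr^\nu$
are the $g_{w\nu}$, for $w$ in the Weyl group of $S$.
\end{lem}
\begin{proof}
Partial fractions give $\frakg(F)=\Lie\Gamma\oplus\frakg(\calO)$. For
$Z\in\Lie\Gamma$ the form $(E,Z)du$ is $\mu_h$-invariant, so the residue
theorem gives
\[d\phi(Z)=-\Res_\infty(E,Z)du=h\Res_1(E,Z)du.\]
Since $\phi$ is a homomorphism, this is also its derivative along the
tangent vector $Zg$ at any $g\in\Gamma$. That vector is tangent to the
$G(\calO)$-orbit of $g$ if and only if
$Z\in\frakg(\calO)+\Ad_g\frakg(\calO)$, that is, if and only if $Z$ is the
$\Lie\Gamma$-component of $\Ad_gY$ for some $Y\in\frakg(\calO)$. In that
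case
\[d\phi(Z)=h\Res_1(E,\Ad_gY)du=h\Res_1(\Ad_g^{-1}E,Y)du.\]
So $g$ is critical on its orbit if and only if $\Ad_{g(u)}^{-1}E$ has no
pole at $u=1$. By equivariance this function then has no pole on
$\bbP^1$, and equals its value $E$ at $\infty$. Thus $g$ is critical if
and only if it takes values in $S$. By the Cartan decomposition,
$g_{\nu'}$ lies in $\Gr^\nu$ exactly when $\nu'$ is conjugate to $\nu$.
\end{proof}

\begin{rmk}
Lemma \ref{crit} is an analogue of Rietsch's description, by
centralizers, of the critical points of the mirror of a flag variety
(\cite{Rie}). For the relation of those mirrors to $\Kl$, see \cite{LT}.
\end{rmk}

\begin{lem}\label{slope}
The slope of $\Kl(\phi)$ at $\infty$ is $1/h$.
\end{lem}
\begin{proof}
By \eqref{value} we can choose $\nu$ with $c:=\phi(g_\nu)\ne0$. Let $V$ be
the irreducible representation with extreme weight $\nu$, so that
$\IC_V|_\Gamma$ is the intersection cohomology module of
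$Y=\Gamma\cap\overline{\Gr^\nu}$. Factor $\phi|_Y$ as an open embedding
$j:Y\to\overline Y$ followed by a proper map
$\bar\phi:\overline Y\to\bbA^1$. Pass to constructible sheaves, and let
$\Phi$ be the complex of vanishing cycles of $j_!\IC_V$ for $\bar\phi-c$.

Near $g_\nu$ the variety $\overline Y$ is smooth and $j_!\IC_V$ is
constant, and $g_\nu$ is an isolated critical point by Lemma \ref{crit}.
Its Milnor number is positive. So $g_\nu$ is an isolated point of the
support of $\Phi$, and the stalk there is a non-zero direct summand of
$H^*(\bar\phi^{-1}(c),\Phi)$. By proper base change, this cohomology is
the space of vanishing cycles of $M_V$ at $c$. Theorem \ref{fourier} and
\eqref{FT} now show that $\calE^{cz}$ occurs in $[h]^*\Kl_V$ at $\infty$.
Hence the upper bound $1/h$ is attained.
\end{proof}

The next lemma is the de Rham version of a result of \cite[\S 4]{HNY},
which is deduced there from Gaitsgory's theorem on nearby cycles
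(\cite{G}). We follow the same idea, and prove directly the small part of
that theorem which is needed.

\begin{lem}\label{unip}
The monodromy of each $\Kl_V$ at $0$ is unipotent.
\end{lem}
\begin{proof}
For a stack over $\bbA^1$, let $i$ and $j$ be the inclusions of $\{x=0\}$
and $\{x\ne0\}$. Call a complex $K$ on $\{x\ne0\}$ \emph{clean} if
$i^*j_*K=0$. This property is local in the smooth topology. It is
preserved by proper direct images and by external products with a fixed
complex. Fix $s\in\bbC-\bbZ$ and write $x^s=(\calO,d+s\,dx/x)$. Since
$\Kl_V$ is regular singular at $0$, it is enough to show that
$\Kl_V\otimes x^s$ is clean for every such $s$.

First, $\IC_V\otimes x^s$ is clean on $\Gr_\calG$ for every $V$. Indeed,
it is equivariant for the pro-smooth group scheme
$x\mapsto\calG(\calO_x)$ over $\bbA^1$. So
$C=i^*j_*(\IC_V\otimes x^s)$ is $I^{op}$-equivariant on $G(F_0)/I^{op}$.
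Likewise, the pullback of $C$ along the action of the loop rotations
$c\in\bbG_m$ is $c^s\boxtimes C$. Since $c^s$ is non-trivial, the stalk of
$C$ vanishes at every point fixed by rotation. By the Bruhat
decomposition each $I^{op}$-orbit contains such a point, so $C=0$.

Now restrict to the closure of the support of $\IC_V$ in $\Hk$.
Trivializing $\calF$ at $x$ to a sufficiently high order gives a smooth
cover of this closure. The cover is also smooth over the product of
$\Bun_\calG$ with the closure of the support of $\IC_{V^*}$ in
$\Gr_\calG$, and on it $p^*\calA_\phi\otimes\IC_V\otimes x^s$ becomes the
pullback of $\calA_\phi\boxtimes(\IC_{V^*}\otimes x^s)$. So
$p^*\calA_\phi\otimes\IC_V\otimes x^s$ is clean. As $q$ is ind-proper,
\eqref{eigen} shows that $\calA_\phi\boxtimes(\Kl_V\otimes x^s)$ is clean.
Since $\calA_\phi\ne0$, so is $\Kl_V\otimes x^s$.
\end{proof}

It remains to see that these local properties determine the connection.
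The following is \cite[Theorem 1]{Yi}. Its proof below is a global
counterpart of the argument by which Kamgarpour-Sage show that slope
$1/h$ singles out the barycenter of the alcove (\cite[\S 3.3]{KS}).

\begin{lem}\label{rigid}
Let $\nabla$ be an $\LG$-connection on $\bbG_m$ which is regular singular
with unipotent monodromy at $0$ and has slope $1/h$ at $\infty$. Then
$\nabla\simeq\nabla_\la$ for some $\la\ne0$.
\end{lem}
\begin{proof}
Deligne's extension with nilpotent residue is an exact tensor functor,
and $\LG$-bundles on $\bbA^1$ are trivial. Conjugating the residue into
the sum $\Ln^-$ of the negative root spaces, we may write
\begin{equation}\label{at0}
\nabla=d+A\frac{dt}{t},\qquad A\in\Ln^-\oplus t\,\Lg[t].
\end{equation}
This form is preserved by the gauge action of
$J=\{\gamma\in\LG(\bbC[t])\mid\gamma(0)\in\LB^-\}$.

By Theorem \ref{strata}, $g\cdot A\in L_{y',1/h}$ for some
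$g\in\LG(F_\infty)$ and some $y'$ in the closed alcove. Use the Birkhoff
decomposition to write $g=kw\gamma$. Here $k\in\LG(\calO_\infty)$ has
$k(\infty)\in\LB$, the element $w$ is the product of some $t^\mu$ with a
constant element normalizing $\LT$, and $\gamma\in J$. The gauge action
of $k$ preserves $L_{y',1/h}$, because $\Ad_k$ does and
$t\frac{dk}{dt}k^{-1}\in t^{-1}\Lg(\calO_\infty)\subset L_{y',0}$. The gauge
action of $w$ permutes the lattices $L_{y,1/h}$, because $\Ad_w$ does and
they all contain $\Lie\LT$. So after replacing $A$ by $\gamma\cdot A$, we
have both \eqref{at0} and $A\in L_{y,1/h}$ for some $y\in X_*(\LT)_\bbR$.

Define $y_0$ by $\beta_i(y_0)=1/h$ for all $i$. Let $\Sigma$ be the finite
set of pairs $(\beta,n)$ for which $A$ has a non-zero component in
$t^n\,\Lg_\beta$. The conditions at $\infty$ and at $0$ give
\[n-\beta(y)\ \le\ \frac1h\ \le\ n-\beta(y_0)\qquad\text{for all }(\beta,n)\in\Sigma.\]
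Equality on the right holds only for pairs in
\[\Delta=\{(-\beta_1,0),\dots,(-\beta_\ell,0),(\vartheta,1)\}.\]
Put $v=y-y_0$. Then $\beta(v)\ge0$ on $\Sigma$, and the subset
$\Sigma_0\subset\Sigma$ on which $\beta(v)=0$ is contained in $\Delta$.

Suppose that $\Sigma_0\ne\Delta$. The roots in $\Sigma_0$ are then linearly
independent, so after a small perturbation of $v$ we have $\beta(v)>0$ on
all of $\Sigma$. In any representation, order a weight basis by the
values of the weights on $v$. Then $A$ is strictly triangular, and the
associated connection is a successive extension of trivial ones. So the
slope is $0$, a contradiction.

Hence $\Sigma_0=\Delta$. This forces $v=0$, and so
$\Sigma=\Sigma_0=\Delta$. After conjugation by $\LT$ we get
$A=f+\la te_\vartheta$ with $\la\ne0$.
\end{proof}

We can now prove Theorem \ref{main}. Let $\Psi=\sum\Psi_i$. Lemmas
\ref{slope}, \ref{unip} and \ref{rigid}, together with the regularity at
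$0$ obtained from \eqref{FT}, give $\Kl(\Psi)\simeq\nabla_\kappa$ for some
$\kappa\ne0$. Given $\phi=\sum a_i\Psi_i$, choose $a\in T_{\rm ad}$ with
$\al_i(a)=a_i$ for $i\ge1$, and put $c=\prod_{i=0}^\ell a_i^{n_i}$. By
\eqref{scale}, $(a,c)$ pulls $\Psi$ back to $\phi$, and hence
$\calA_\Psi$ back to $\calA_\phi$. The Satake tensor functor is
equivariant for the connected group $T_{\rm ad}\times\bbG_m$. So by
transport of structure in \eqref{eigen}, $\Kl(\phi)$ is the pullback of
$\Kl(\Psi)$ along $t\mapsto ct$. That pullback is $\nabla_{\kappa c}$.
\qed

\begin{rmk}
In particular $\Kl(c\Psi)\simeq\nabla_{\kappa c^h}$. The parameter has
degree $h$ in $c$, although the 2012 version of \cite{Z} records it as
linear.
\end{rmk}

\begin{rmk}
The critical values also determine $\la$ (compare \cite[\S 4.3]{XZ}).
Regard $\eta=(E,\cdot)\in(\Lie S)^*$ as an element of a Cartan subalgebra
of $\Lg$. We claim that $H=f+\la e_\vartheta$ is conjugate to $-\eta$.

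Both $H$ and $\eta$ are non-zero, semisimple, and conjugate to their
multiples by $\zeta$. So every basic invariant other than the one of
degree $h$ vanishes on them, and $H$ is conjugate to $-b\eta$ for some
$b\ne0$. We must show that $b\in\mu_h$. In the principal grading,
$[h]^*\nabla_\la$ is $d+hH\,dz$ plus a constant multiple of $dz/z$. By
\eqref{value} and the proof of Lemma \ref{slope}, every non-zero
$\eta(\nu)$ is therefore an eigenvalue of $b\eta$ on the irreducible
representation with extreme weight $\nu$.

Apply this to the short roots $\nu$ of $\Lg$, for which the weights of
that representation are the short roots and $0$. As $E$ is regular, the
values $\eta(\nu)$ form a finite set $P\subset\bbC^\times$, and
$P\subset bP$. So $b$ is a root of unity and a ratio of two elements of
$P$. Such ratios lie in $\bbQ(\zeta)$, because $\sigma$ acts on $X_*(S)$ as
a Coxeter element and $\zeta$ is a simple eigenvalue of it (\cite{K}).
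Thus $b\in\pm\mu_h$, which suffices when $h$ is even. If $h$ is odd, then
$\LG=\mathrm{PGL}_h$, and the eigenvalues of $\eta$ on $\bbC^h$ form one
$\mu_h$-orbit. The representation $\mathrm{Sym}^h\bbC^h$ then shows that
$h/b$ is a sum of $h$ elements of $\mu_h$. Since $|b|=1$ they are all
equal, and $b\in\mu_h$.
\end{rmk}

\end{document}
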